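\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sum}{\sideset{}{^*}{\sum}}

\title[Restricted averages of Dedekind sums]{Restricted averages of Dedekind sums:\\ arbitrary cuts and single denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Minelli, Sourmelidis and Technau found the leading term of the average of Dedekind sums over the Farey fractions of order $Q$ in $[0,\alpha)$, for rational $\alpha$ and for almost all $\alpha$. We evaluate this average with error $O(Q^{-1/2+\epsilon})$, uniformly for all $\alpha\in(0,1)$. In particular, their asymptotic formula holds for every irrational $\alpha$. We then remove the average over the denominator. For each single denominator $q$ we evaluate the corresponding sum, whose order is $\varphi(q)\log q$, with error $O(q(\log\log q)^{3+\epsilon})$, and we show that the error is $\Omega_\pm(q(\log\log q)^2)$.
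\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the bias that Dedekind sums show on initial segments of the unit interval, and the matching bias in the running time of a Euclidean algorithm.

\subsection{Dedekind sums}
Put $(\!(x)\!)=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and $(\!(x)\!)=0$ for $x\in\ZZ$. The \emph{Dedekind sum}
\[
s(a/q)=\sum_{n=1}^{q}(\!(n/q)\!)\,(\!(na/q)\!)
\]
depends only on the rational number $a/q$. Let $\mathscr F(Q)$ be the set of fractions in $[0,1]$ with denominator at most $Q$, and for $0<\alpha<1$ let
\[
A_\alpha(Q)=\frac1{\sharp\mathscr F(Q)}\sum_{x\in\mathscr F(Q)\cap[0,\alpha)}s(x).
\]
Ito~\cite{Ito} conjectured that $A_{1/2}(Q)\to\infty$. Minelli, Sourmelidis and Technau proved this in~\cite{MST1}. In~\cite[Theorems~1.1 and~1.2]{MST2} they went on to show that
\[
A_{v/w}(Q)=\frac1{12}\Bigl(1-\frac1{w^2}\Bigr)\log Q+O_{v/w}(1)
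\]
for reduced $v/w\le1/2$, and that $A_\alpha(Q)\sim\frac1{12}\log Q$ for almost all $\alpha\le1/2$. They left open the case of irrational numbers with very good rational approximations.

Our first result saves a power of $Q$ and makes no assumption on $\alpha$. Let $\|t\|$ be the distance from $t$ to $\ZZ$. For $n\ge1$ let $\beta_n$ be a point of $\frac1n\ZZ$ nearest to $\alpha$, and let $w_n$ be its reduced denominator. Put
\[
\Lambda(\xi)=\zeta(2)\sum_{1\le m\le\xi}\frac{\varphi(m)}{m^2}\Bigl(1-\frac{m^2}{\xi^2}\Bigr),
\qquad
\sigma(t)=\log\frac{\sin\pi\|t\|}{\pi\|t\|},
\]
with $\sigma(t)=0$ for $t\in\ZZ$.

\begin{thm}\label{thm:farey}
Uniformly for $0<\alpha<1$ and $Q\ge2$,
\[
A_\alpha(Q)=\frac1{2\pi^2}\sum_{n\ge1}\frac{\Lambda(Q\|w_n\alpha\|)+\sigma(n\alpha)-\log w_n}{n^2}+O_\epsilon(Q^{-1/2+\epsilon}).
\]
\end{thm}

The main term simplifies if one fixes $\alpha$ or accepts a bounded error. With $\gamma$ denoting Euler's constant, let $c_0=e^{\gamma-1/2}/\pi$ and
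\[
M_\alpha(Q)=\frac1{2\pi^2}\sum_{n\ge1}\frac{\log(1+Q\|n\alpha\|)}{n^2},
\qquad
C(\alpha)=\frac1{2\pi^2}\sum_{\substack{n\ge1\\ n\alpha\notin\ZZ}}\frac{\log|\sin\pi n\alpha|}{n^2}\in[-\infty,0].
\]

\begin{cor}\label{cor:farey}
We have $A_\alpha(Q)=M_\alpha(Q)+O(1)$ uniformly in $\alpha$. Moreover:
\begin{enumerate}
\item If $\alpha=v/w$ is reduced, then
\[
A_\alpha(Q)=\frac1{12}\Bigl(1-\frac1{w^2}\Bigr)\log(c_0Q)+C(\alpha)+O_{\alpha,\epsilon}(Q^{-1/2+\epsilon}).
\]
\item For every irrational $\alpha$ we have $A_\alpha(Q)\sim\frac1{12}\log Q$, and
\[
A_\alpha(Q)-\tfrac1{12}\log(c_0Q)\longrightarrow C(\alpha)\qquad(Q\to\infty).
\]
The limit is finite if and only if the denominators $q_j$ of the convergents of $\alpha$ satisfy $\sum_jq_j^{-2}\log q_{j+1}<\infty$.
\item If $\|n\alpha\|\gg_\alpha n^{-3/2}$, as holds for almost all $\alpha$, then the limit in \textup{(2)} is approached with error $O_{\alpha,\epsilon}(Q^{-1/2+\epsilon})$.
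\end{enumerate}
\end{cor}

One may ask whether the bias is already present for each single denominator, that is, in the sum
\[
S_\alpha(q)=\sum_{\substack{0\le a<\alpha q\\ \gcd(a,q)=1}}s(a/q).
\]
For fixed $q$, the even moments of $s(a/q)$ were found by Conrey, Fransen, Klein and Scott~\cite{CFKS}. Sharpening work of Girstmair and Schoissengeier~\cite{GS}, Minelli~\cite{Min} has shown that the mean of $|s(a/q)|$ is asymptotic to $(\log q)^2/(2\pi^2)$. This exceeds the expected bias by a factor of order $\log q$. For prime $q$, Lemke Oliver and Soundararajan~\cite{LOS} bounded the normalised discrete Fourier transform of $a\mapsto s(a/q)$ by $O((\log q)^{2/3}(\log\log q)^2)$. We know of no earlier asymptotic formula for $S_\alpha(q)$.

\begin{thm}\label{thm:single}
Uniformly for $0<\alpha<1$ and all integers $q\ge20$,
\[
S_\alpha(q)=\varphi(q)M_\alpha(q)+O\bigl(q(\log\log q)^3(\log\log\log q)^2\bigr).
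\]
\end{thm}

Since $q/\varphi(q)\ll\log\log q$, it follows that, as $q\to\infty$ through all integers,
\[
\frac{S_\alpha(q)}{\varphi(q)\log q}\longrightarrow
\begin{cases}\frac1{12}(1-w^{-2})&\text{if $\alpha=v/w$ is reduced},\\[2pt] \frac1{12}&\text{if $\alpha$ is irrational.}\end{cases}
\]
A power of $\log\log q$ in the error term cannot be avoided.

\begin{thm}\label{thm:omega}
For every fixed $\alpha\in(0,1)$,
\[
S_\alpha(q)-\varphi(q)M_\alpha(q)=\Omega_\pm\bigl(q(\log\log q)^2\bigr).
\]
\end{thm}

We do not close the gap between the exponents $2$ and $3$; see \S\ref{sec:remarks}.

\subsection{The number of steps of the by-excess algorithm}
Let $\ell(x)$ be the length of the minus continued fraction of a rational $x\in(0,1)$, which is the number of steps of the by-excess Euclidean algorithm. The formula of Barkan~\cite{Bar} and Hickerson~\cite{Hic} and an observation of Myerson~\cite{Mye} give
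\[
\ell(x)-\ell(1-x)=12s(x)+O(1).
\]
In~\cite{MST1,MST2} this is used to pass from $\ell$ to $s$. We treat $s$ directly, so we can use it in the other direction. By Theorem~\ref{thm:single},
\[
\frac1{\varphi(q)}\sum_{\substack{0<a<\alpha q\\ \gcd(a,q)=1}}\Bigl(\ell\Bigl(\frac aq\Bigr)-\ell\Bigl(1-\frac aq\Bigr)\Bigr)=12M_\alpha(q)+O_\epsilon\bigl((\log\log q)^{4+\epsilon}\bigr).
\]
Thus the bias found in~\cite[Theorem~1.3]{MST2} occurs for every cut and every large denominator.

\subsection{Structure of the paper}
Section~\ref{sec:aux} expands our sums in incomplete cotangent sums and records a moment inequality. In \S\ref{sec:proofs} we prove the results above. Theorems~\ref{thm:single} and~\ref{thm:omega} depend on Proposition~\ref{prop:main}, which is established in \S\ref{sec:prop}. The limits of the method are discussed in \S\ref{sec:remarks}.

\subsection{Notation}
We write $\e(x)=e^{2\pi ix}$ and $(a,b)=\gcd(a,b)$. The divisor function is $\tau$, the largest prime factor of $n$ is $P^+(n)$ (with $P^+(1)=1$), and $\psi=\Gamma'/\Gamma$. In $c\bar n/k$ the bar denotes inversion modulo $k$. A star restricts a sum to reduced fractions. \emph{We put $\cot\pi x=0$ for $x\in\ZZ$.} Trigonometric polynomials have period $1$, and $\|F\|_s$ is the norm in $L^s[0,1]$. Implied constants may depend on $\epsilon\in(0,1/100)$. They do not depend on $\alpha$ unless we say so.

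\section{Auxiliary results}\label{sec:aux}

\subsection{Incomplete cotangent sums}
For $\alpha\ge0$ put
\[
K_\alpha(n,q)=\sum_{0\le a<\alpha q}\cot\frac{\pi na}q,\qquad
K^*_\alpha(n,q)=\Sum_{0\le a<\alpha q}\cot\frac{\pi na}q .
\]
Both sums are $O(q\log2q)$. They have period $1$ in $\alpha$, and they are odd and of period $q$ in $n$. Also $K_\alpha(n,q)=\sum_{k\mid q}K_\alpha^*(n,k)$. With our convention, the distribution relation
\begin{equation}\label{eq:dist}
\sum_{j\bmod n}\cot\pi(x+j/n)=n\cot\pi nx
\end{equation}
holds for all real $x$.

For reduced $a/q$ one has $s(a/q)=\frac1{4q}\sum_{m\bmod q}\cot\frac{\pi m}q\cot\frac{\pi ma}q$; see~\cite[Chapter~2]{RG}. Expanding the first cotangent in partial fractions gives the classical series $s(x)=\frac1{2\pi}\sum_{n\ge1}n^{-1}\cot\pi nx$ for rational $x$. Hence, with $T_\alpha(q)=\sum_{k\mid q}S_\alpha(k)$,
\begin{equation}\label{eq:series}
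S_\alpha(q)=\frac1{2\pi}\sum_{n\ge1}\frac{K^*_\alpha(n,q)}n,\qquad
T_\alpha(q)=\frac1{2\pi}\sum_{n\ge1}\frac{K_\alpha(n,q)}n .
\end{equation}

\begin{lem}\label{lem:crude}
For $n,q\ge1$ and $\alpha\ge0$,
\[
K^*_\alpha(n,q)=\frac{\varphi(q)}{\pi n}\log(1+q\|n\alpha\|)+O\Bigl(q\sum_{u\mid q}\mu^2(u)\frac{\log2un}{(un,q)}\Bigr).
\]
\end{lem}
\begin{proof}
We have $K_\alpha^*(n,q)=\sum_{u\mid q}\mu(u)K_\alpha(n,q/u)$ and $u\cdot(n,q/u)=(un,q)$. Replacing $q$ by $q/u$ changes $\log(1+q\|n\alpha\|)$ by at most $\log u$. It therefore suffices to prove
\begin{equation}\label{eq:crude}
K_\alpha(n,q)=\frac q{\pi n}\log(1+q\|n\alpha\|)+O\Bigl(\frac{q\log2n}{(n,q)}\Bigr).
\end{equation}
As $K_\alpha(n,q)=K_{g\alpha}(n/g,q/g)$ for $g=(n,q)$, the same remark on the logarithm lets us assume that $(n,q)=1$. We may also assume that $2n<q$, since otherwise~\eqref{eq:crude} is trivial.

The terms with $\|na/q\|\le n/q$ contribute $O(q\log2n)$ when $\alpha\le1$, which we may suppose. Let $F(t)=\cot\pi t$ if $\|t\|>n/q$, and $F(t)=0$ otherwise. The function $a\mapsto F(na/q)$ has variation $O(q)$ on $[0,q]$. Up to $O(q)$, the remaining terms therefore sum to
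\[
\frac qn\int_0^{n\alpha}F(t)\,dt=\frac q{\pi n}\log\max\Bigl\{1,\frac{\sin\pi\|n\alpha\|}{\sin(\pi n/q)}\Bigr\}.
\]
The last logarithm is $\log(1+q\|n\alpha\|)+O(\log2n)$.
\end{proof}

\begin{lem}\label{lem:weil}
For every finite interval $J$ we have $\sum_{n\in J}K_\alpha(n,q)\ll q^{3/2+\epsilon}$.
\end{lem}
\begin{proof}
It suffices to treat $K^*_\alpha$ with $\alpha\le1$. Complete periods contribute nothing, so we may regard $J$ as an interval modulo $q$. Its indicator function is $\sum_{-q/2<h\le q/2}b_h\e(hn/q)$, with $b_h\ll1/|h|$ for $h\ne0$. Substituting $m\equiv na$, we get
\[
\sum_{n\in J}K^*_\alpha(n,q)=\sum_hb_h\sum_{m\bmod q}\cot\frac{\pi m}q\Sum_{0\le a<\alpha q}\e(hm\bar a/q).
\]
The term $h=0$ vanishes. Weil's bound~\cite[Corollary~11.12]{IK} and completion show that the innermost sum is $\ll q^{1/2+\epsilon}(h,q)^{1/2}(m,q)^{1/2}$. Since $\sum_{m\le q}(m,q)^{1/2}/m\ll q^\epsilon$, the lemma follows.
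\end{proof}

\subsection{Reciprocity}
Bettin and Drappeau~\cite{BD} obtained a reciprocity formula for incomplete cotangent sums. We need a version that keeps track of the position of the cut, and we prove it directly.

Let $0<\alpha<1$, $n,q\ge1$ and $\beta=\beta_n$. Define $\Delta=\Delta_n(q)$, $\delta$ and $J$ by
\[
\begin{array}{llll}
\Delta=\beta q+1-\lceil\alpha q\rceil,&\ \delta=\beta q+1-\lceil\beta q\rceil,&\ J=[\alpha,\beta)&\ \text{if }\alpha\le\beta,\\[2pt]
\Delta=\lceil\alpha q\rceil-\beta q,&\ \delta=\lfloor\beta q\rfloor+1-\beta q,&\ J=(\beta,\alpha)&\ \text{if }\alpha>\beta.
\end{array}
\]
Then $\Delta>0$ and $0<\delta\le1$. From $\psi(x+1)=\psi(x)+1/x$ we get
\begin{equation}\label{eq:psi}
\psi(\Delta)=\psi(\delta)+\sum_{a:\ a/q\in J}\frac1{|a-\beta q|}.
\end{equation}

\begin{lem}\label{lem:recip}
We have
\[
\frac{\pi n}qK_\alpha(n,q)+\pi K_\alpha(q,n)=\gamma+\psi(\Delta_n(q))+\sigma(n\alpha)+O\Bigl(\frac{n\log2n}q\Bigr).
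\]
\end{lem}
\begin{proof}
Call the left-hand side $R_\alpha$. Put $\delta_0=\beta q+1-\lceil\beta q\rceil$ and $\chi(x)=\pi\cot\pi x-1/x$, with $\chi(0)=0$. The function $\chi$ is monotone on $[0,1)$. We first show that
\begin{equation}\label{eq:Rbeta}
R_\beta=\gamma+\psi(\delta_0)+O(nq^{-1}\log2n).
\end{equation}
If $\beta\in\{0,1\}$, then $R_\beta=0=\gamma+\psi(1)$. Otherwise let $I=[0,\beta)$ and
\[
U(t)=\frac\pi q\sum_{0\le a<q}\bigl(1_I(a/q)-1_I(t)\bigr)\cot\pi(a/q-t).
\]
By~\eqref{eq:dist}, $R_\beta=\sum_{0\le j<n}U(j/n)$. For $t\in[0,1)\setminus\{0,\beta\}$, the sum $U(t)$ is a Riemann sum of a monotone function over whichever of $I$ and $[\beta,1)$ does not contain $t$. Thus
\[
U(t)=\log\Bigl|\frac{\sin\pi(t-\beta)}{\sin\pi t}\Bigr|+O\Bigl(\frac1{q\|t\|}+\frac1{q\|t-\beta\|}\Bigr).
\]
When we sum over $t=j/n\notin\{0,\beta\}$, the logarithms cancel under $t\mapsto\beta-t\bmod1$, and the errors total $O(nq^{-1}\log2n)$. With $A=\lceil\beta q\rceil\ge q/n$, the other two terms give
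\begin{align*}
U(0)+U(\beta)&=\frac\pi q\sum_{0\le a<A}\Bigl(\cot\frac{\pi a}q-\cot\frac{\pi(a+\delta_0)}q\Bigr)\\
&=\gamma+\psi(A)-\psi(A+\delta_0)+\psi(\delta_0)+O(|\chi(\beta)|/q).
\end{align*}
As $\chi(\beta)\ll n$, this proves~\eqref{eq:Rbeta}.

Now move the cut from $\beta$ to $\alpha$. Since $\int_0^{\|n\alpha\|}\chi(x)\,dx=\sigma(n\alpha)$, the first term of $R_\beta$ increases by
\[
\frac{\pi n}q\sum_{a/q\in J}\cot\frac{\pi n|a-\beta q|}q=\sum_{a/q\in J}\frac1{|a-\beta q|}+\sigma(n\alpha)+O(n/q).
\]
The second term is unchanged if $\alpha\le\beta$, and increases by $\pi\cot\pi\delta_0$ if $\alpha>\beta$. By the reflection formula, this change equals $\psi(\delta)-\psi(\delta_0)$ in both cases. Now apply~\eqref{eq:psi}.
\end{proof}

Truncate~\eqref{eq:series} by Lemma~\ref{lem:weil} and partial summation, and insert Lemma~\ref{lem:recip}. For every $N\ge1$ this gives
\begin{multline}\label{eq:expansion}
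\frac{2\pi^2T_\alpha(q)}q=\sum_{n\le N}\frac{\gamma+\psi(\Delta_n(q))+\sigma(n\alpha)-\pi K_\alpha(q,n)}{n^2}\\
+O\Bigl(\frac{q^{1/2+\epsilon}}N+\frac{(\log2N)^2}q\Bigr).
\end{multline}

\subsection{A moment inequality}
Let $\Pi_uF(\theta)=u^{-1}\sum_{j\bmod u}F(\theta+j/u)$. This operator retains the frequencies divisible by $u$, and it does not increase $L^s$ norms. The next lemma is a form of Rio's martingale inequality~\cite{Rio}, which is closely related to Bonami's hypercontractive inequality~\cite{Bon}.

\begin{lem}\label{lem:rio}
Let $F$ be a trigonometric polynomial, $p$ a prime, $\rho\in\mathbb C$, and $s\ge2$ an even integer. Then
\[
\|F(p\,\cdot)+\rho F\|_s\le(1+2s|\rho|^2)\|F\|_s+|\rho|\,\|\Pi_pF\|_s .
\]
\end{lem}
\begin{proof}
Assume that $F\ne0$. Put $A=F(p\,\cdot)$, $B=\rho(F-\Pi_pF)$ and $g(t)=\|A+tB\|_s^s$ for real $t$. As $A$ and $B$ are orthogonal, $g$ is positive. As $|A|^{s-2}\bar A$ has period $1/p$, we have $g'(0)=0$. H\"older's inequality gives $g''\le s(s-1)g^{1-2/s}\|B\|_s^2$, so $(g^{2/s})''\le2s\|B\|_s^2$. Therefore
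\[
\|A+B\|_s^2\le\|F\|_s^2+s\|B\|_s^2\le(1+4s|\rho|^2)\|F\|_s^2 .
\]
Take square roots and use the triangle inequality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For large $q$ we write
\[
L=\log\log q,\qquad y=(\log q)^{2500}.
\]
The following estimate controls those terms of~\eqref{eq:series} for which $n$ has a large prime factor. It is not needed for Theorem~\ref{thm:farey} or Corollary~\ref{cor:farey}.

\begin{prop}\label{prop:main}
Let $q$ be large, let $k$ be an integer with $q^{1/2}\le k\le q$, and let $(b,k)=1$. Uniformly for $\beta\ge0$ and $t\in\RR$,
\[
\sum_{\substack{(n,k)=1\\ y<P^+(n)\le q^3}}\frac{n^{it}}nK^*_\beta(bn,k)\ll kL^3(\log L)^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:farey}]
Let $X\ge1$. We multiply~\eqref{eq:expansion} by $q$, take $N=X$, and sum over $q\le X$. The error terms give $O(X^{3/2+\epsilon})$. So do the terms $K_\alpha(q,n)$, because $\sum_{q\le X}qK_\alpha(q,n)\ll Xn^{3/2+\epsilon}$ by Lemma~\ref{lem:weil}.

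Fix $n\le X$, write $\beta_n=v/w$ in lowest terms, and use~\eqref{eq:psi}. As $q$ runs through the classes modulo $w$, the number $\delta$ runs through $j/w$ for $1\le j\le w$. Gauss's multiplication formula gives $\sum_j\psi(j/w)=-w(\gamma+\log w)$, and $\sum_j|\psi(j/w)|\ll w\log2w$. Hence
\[
\sum_{q\le X}q\bigl(\gamma+\psi(\delta)\bigr)=-\tfrac12X^2\log w+O(nX\log2X).
\]
Next put
\begin{equation}\label{eq:eta}
\eta=|w\alpha-v|=\|w_n\alpha\|=\frac{w_n}n\|n\alpha\|.
\end{equation}
Sort the pairs $(a,q)$ with $a/q\in J$ by $m=|aw-qv|\ge1$. For given $m$, the denominator $q$ runs through one class modulo $w$ in an interval with endpoints $m/\eta$ and $X$, and it determines $a$. Therefore
\[
\sum_{q\le X}\sum_{a/q\in J}\frac q{|a-\beta_nq|}
=\sum_{m\le\eta X}\frac wm\Bigl(\frac{X^2-m^2/\eta^2}{2w}+O(X)\Bigr)
=\frac{X^2}2\Lambda_0(\eta X)+O(nX\log2X),
\]
where $\Lambda_0(\xi)=\sum_{m\le\xi}m^{-1}(1-m^2/\xi^2)$. Completing the sum over $n$, we obtain
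\[
\sum_{q\le X}T_\alpha(q)=\frac{X^2}{4\pi^2}\sum_{n\ge1}\frac{\Lambda_0(X\|w_n\alpha\|)+\sigma(n\alpha)-\log w_n}{n^2}+O(X^{3/2+\epsilon}).
\]
This holds trivially for $0<X<1$ as well. Take $X=Q/d$, multiply by $\mu(d)$, and sum over all $d\ge1$. The left-hand side becomes $\sum_{q\le Q}S_\alpha(q)$. The theorem follows from
\[
\zeta(2)\sum_{d\ge1}\frac{\mu(d)}{d^2}\Lambda_0(\xi/d)=\Lambda(\xi),\qquad
\sharp\mathscr F(Q)=\frac{Q^2}{2\zeta(2)}+O(Q\log Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:farey}]
Let $\kappa=\zeta'(2)/\zeta(2)$, so that
\begin{equation}\label{eq:kappa}
\sum_{n\ge1}n^{-2}(\log n+\kappa)=0 .
\end{equation}
The standard estimates for $\sum\varphi(m)$ and $\sum\varphi(m)/m^2$ give
\[
\Lambda(\xi)=\log\xi+\gamma-\tfrac12-\kappa+O(\xi^{-1/2})\quad(\xi>0),
\]
and $\Lambda(\xi)=\log(1+\xi)+O(1)$ for $\xi\ge0$. Let $\lambda_n$ be the $n$-th numerator in Theorem~\ref{thm:farey}. By~\eqref{eq:eta},
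\begin{align}
\lambda_n&=\log(1+Q\|n\alpha\|)+O(\log2n),\label{eq:l1}\\
\lambda_n&=\log(c_0Q|\sin\pi n\alpha|)-(\log n+\kappa)+O\bigl((Q\|w_n\alpha\|)^{-1/2}\bigr)\quad(n\alpha\notin\ZZ).\label{eq:l2}
\end{align}
The uniform statement follows from~\eqref{eq:l1}. Part~(3) follows from~\eqref{eq:l2} and~\eqref{eq:kappa}. So does part~(1), once we note that for $w\mid n$,
\[
\lambda_n=-\log w=-(\log n+\kappa)+(\log(n/w)+\kappa).
\]

Let $\alpha$ be irrational. Dominated convergence gives $M_\alpha(Q)\sim\frac1{12}\log Q$. Together with \eqref{eq:kappa}--\eqref{eq:l2} it also gives
\[
A_\alpha(Q)=\frac1{2\pi^2}\sum_{n\ge1}\frac{\log(1+c_0Q|\sin\pi n\alpha|)}{n^2}+o(1).
\]
After subtracting $\frac1{12}\log(c_0Q)$, monotone convergence yields the limit $C(\alpha)$.

In the series for $C(\alpha)$, the terms with $\|n\alpha\|\ge1/(2n)$ have a finite sum. By Legendre's theorem, every other $n$ is a multiple of some $q_j$ with $\|n\alpha\|\gg1/q_{j+1}$. These $n$ contribute $O(\sum_jq_j^{-2}\log2q_{j+1})$. Conversely, $\|q_j\alpha\|\le1/q_{j+1}$, so the terms $n=q_j$ show that the condition is necessary.
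\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We may assume that $q$ is large. Fix a smooth, compactly supported function $\omega$ on $\RR$ that equals $1$ on $[0,2]$, decreases on $[2,3]$, and vanishes beyond $3$. The partial sums of $K^*_\alpha(n,q)$ over $n$ are $O(q^2\log q)$, so~\eqref{eq:series} gives
\begin{equation}\label{eq:smoothed}
S_\alpha(q)=\frac1{2\pi}\sum_{n\ge1}\omega\Bigl(\frac{\log n}{\log q}\Bigr)\frac{K_\alpha^*(n,q)}n+O(\log q).
\end{equation}

For $P^+(n)\le y$ we apply Lemma~\ref{lem:crude}. The main terms give $\varphi(q)(M_\alpha(q)+O(1))$. Put $\nu=1/\log y$, so that $\log2un\ll L(un)^\nu$. The error terms are then
\[
\ll qL\sum_{P^+(n)\le y}\ \sum_{u\mid q}\frac{\mu^2(u)(un)^\nu}{n\,(un,q)}.
\]
The double sum is an Euler product. Its factor at $p\le y$ is $1+p^{\nu-1}+O(p^{-2})$, whether or not $p$ divides $q$. These factors have product $O(\log y)$. There are $O(\log q)$ further factors, coming from primes $p>y$ that divide $q$, and each is at most $1+y^{-1/2}$. The total error is thus $O(qL^2)$.

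For $P^+(n)>y$ write $g=(n,q)$, $n=gn'$ and $q=gk$, so that $(n',k)=1$. Detecting $(a,g)=1$ by M\"obius inversion, we find
\[
K^*_\alpha(n,q)=\sum_{\substack{b\mid g\\ (b,k)=1}}\mu(b)K^*_{\alpha g/b}(bn',k).
\]
The terms with $g>y$ contribute $\ll q(\log q)^2\sum_{g>y}\tau(g)/g^2\ll q$ to~\eqref{eq:smoothed}. If $g\le y$, then $k\ge q^{1/2}$, and on the support of the weight the condition $P^+(n)>y$ is equivalent to $y<P^+(n')\le q^3$. Fourier inversion writes the weight as an integral of $(gn')^{it}$ against a measure of bounded total variation. By Proposition~\ref{prop:main}, these terms contribute $\ll qL^3(\log L)^2\sum_g\tau(g)/g^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
We average over a progression to a highly composite modulus, a device used in~\cite{Mon,LOS}. Let $Y$ be a large integer, $B=\operatorname{lcm}(1,\dots,Y)$ and $N=B^{8/3}$. Fix a sign, and let $\EE$ denote the mean over
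\[
q=\pm1+Bt,\qquad B^3<t\le2B^3 .
\]
For these $q$ we have $\log q\asymp Y$.

Since $\Delta_n(q)=q\|n\alpha\|/n+O(1)$,
\[
\psi(\Delta_n(q))=\log(1+q\|n\alpha\|)+O\bigl(\log2n+1/\Delta_n(q)\bigr).
\]
Here $n\Delta_n(q)=|q\cdot n\beta_n-na|$, where $a$ is $\lceil\alpha q\rceil$ or $\lceil\alpha q\rceil-1$. For fixed $a$, this is a non-zero multiple of $(a,q)$, and each value occurs for at most $2(a,q)$ integers $n\le q$. Hence $\sum_{n\le q}(n\Delta_n(q))^{-2}\ll1$. By Cauchy's inequality, $\sum_{n\le q}n^{-2}/\Delta_n(q)\ll1$. So~\eqref{eq:expansion} becomes
\begin{equation}\label{eq:omega1}
\frac{T_\alpha(q)}q-M_\alpha(q)=-\frac1{2\pi}\sum_{n\le N}\frac{z_n}{n^2}K^*_\alpha(q,n)+O(1),
\end{equation}
where $z_n=\sum_{m\le N/n}m^{-2}\in[1,2]$.

Write $n=gk$ with $g=(n,B)$. If $(a,n)=1$ and $t$ runs through $k$ consecutive integers, then $aBt/n$ runs through all multiples of $1/k$ modulo $1$. So~\eqref{eq:dist} gives
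\[
\EE K^*_\alpha(q,n)=\pm K^*_\alpha(k,n)+O(B^{-3}n^2\log2n).
\]
These errors contribute $O(1)$ to the mean of~\eqref{eq:omega1}. Apply Lemma~\ref{lem:crude} to $K_\alpha^*(k,n)$. A squarefree $u\mid n$ is the product of $u_1=(u,g)$ and a divisor of $k$, and $(uk,n)=u_1k$. The error terms of that lemma therefore contribute
\[
\ll\sum_{g\mid B}\sum_{k\ge1}\frac{\tau(k)}{gk^2}\sum_{u_1\mid g}\frac{\log(2u_1k^2)}{u_1}\ll\sum_{g\mid B}\frac1g\ll\log Y.
\]
Its main terms are non-negative. Those with $n\le Y$ have $k=1$, and
\[
\sum_{n\le Y}\frac{\varphi(n)}{n^2}\log(1+n\|\alpha\|)\gg_\alpha(\log Y)^2 .
\]
Thus $\mp\EE(T_\alpha(q)/q-M_\alpha(q))\gg_\alpha(\log Y)^2$ for large $Y$.

Finally, Theorem~\ref{thm:single} implies $S_\alpha(m)\ll m\log2m$. So the expressions $T_\alpha(q)-qM_\alpha(q)$ and $S_\alpha(q)-\varphi(q)M_\alpha(q)$ differ by $O(q\log q\sum_{d\mid q,\,d>1}1/d)$. Every such $d$ is coprime to $B$, and so exceeds $Y$. Hence
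\[
\EE\sum_{d\mid q,\ d>1}\frac1d\ll\sum_{Y<d\le3B^4}\frac1d\Bigl(\frac1d+\frac1{B^3}\Bigr)\ll\frac1Y .
\]
It follows that $\mp\EE\bigl((S_\alpha(q)-\varphi(q)M_\alpha(q))/q\bigr)\gg_\alpha(\log Y)^2$. Since $\log Y\sim\log\log q$, this proves the theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

We sort $n$ by its largest prime factors, as in Karatsuba's method for short Kloosterman sums~\cite{Kar,BG,Kor}. The two largest primes give a measure on $\RR/\ZZ$ whose low Fourier coefficients have $\ell^2$ norm at most a power of $\log q$. A moment of order about $\log\log q$ absorbs this loss, much as in the proof of Chang's lemma~\cite{Cha}. The cancellation then comes from the smaller prime factors, through Lemma~\ref{lem:rio}.

Throughout this section,
\[
f(n)=n^{it},\qquad r=2\lceil L\rceil,\qquad H=\lceil(\log q)^{20}\rceil .
\]
The letter $P$, with or without subscripts and dashes, denotes a prime in $(y,q^3]$ that does not divide $k$. Thus $\sum_P1/P\ll L$. We use Mertens' estimates without comment.

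\subsection{Inverses of large primes}
Majorising by the Fej\'er kernel gives, for $M\ge1$,
\begin{equation}\label{eq:fejer}
\sum_{|m|\le M}\Bigl|\sum_ix_i\e(m\theta_i)\Bigr|^2\ll\sum_{i,j}\frac{M|x_ix_j|}{1+M^2\|\theta_i-\theta_j\|^2}.
\end{equation}

\begin{lem}\label{lem:primes}
Let $y\le N\le q^3$.
\begin{enumerate}
\item If $k\nmid c$ and $\delta>0$, then
\[
\sum_{\substack{P>N\\ \|c\bar P/k\|\le\delta}}\frac1P\ll\Bigl(\delta+\frac1N\Bigr)(\log q)^2.
\]
\item If $(c,k)=1$, $0<|h|\le H$ and $\theta_0\in\RR$, then
\[
\sum_P\frac1{P\,(1+H\|hc\bar P/k-\theta_0\|)}\ll(\log q)^{-5}.
\]
\item If $(c,k)=1$ and $\Phi$ is a trigonometric polynomial of degree at most $N^{1/10}$, then
\[
\sum_{P_1>N}\ \sum_{N<P_2\le N^2}\frac{|\Phi(c\overline{P_1P_2}/k)|}{P_1P_2}\ll L\|\Phi\|_{2r}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $0<c<k$ and $\delta\le1$. If a prime $P\in(X,2X]$ is counted, then $xP=c+jk$ for integers $x,j$ with $|x|\le\delta k$, and so $|j|\le2\delta X+1$. Each number $c+jk$ is non-zero and $O(q^4)$, so it has $O(\log q)$ prime factors. There are therefore $O((\delta X+1)\log q)$ such primes. Now sum over dyadic $X$.

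(2) By Dirichlet's theorem there is a positive integer $v\le(\log q)^7$ with $\|v\theta_0\|\le(\log q)^{-7}$. If $\|hc\bar P/k-\theta_0\|\le(\log q)^{-14}$, then $\|vhc\bar P/k\|\le2(\log q)^{-7}$. Since $k\nmid vhc$, part~(1) bounds the contribution of these $P$ by $O((\log q)^{-5})$. The other primes give $O(L(\log q)^{-6})$.

(3) Put $M=N^{1/6}\le\min\{N,k\}$. As $r$ is even, $|\Phi|^r$ is a trigonometric polynomial of degree at most $M$. Its $L^2$ norm is $\|\Phi\|_{2r}^r$. Expand it in a Fourier series, and apply Cauchy's inequality first in the frequency and then in $P_1$. This gives
\[
\sum_{P_1,P_2}\frac{|\Phi(c\overline{P_1P_2}/k)|^r}{P_1P_2}\ll\|\Phi\|_{2r}^r(LE)^{1/2},
\]
where, by~\eqref{eq:fejer},
\begin{align*}
E&=\sum_{P_1}\frac1{P_1}\sum_{|m|\le M}\Bigl|\sum_{P_2}\frac{\e(mc\overline{P_1P_2}/k)}{P_2}\Bigr|^2\\
&\ll\sum_{P_2,P_2'}\frac1{P_2P_2'}\sum_{P_1}\frac1{P_1}\cdot\frac M{1+M^2\|c(\overline{P_2}-\overline{P_2'})\overline{P_1}/k\|^2}.
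\end{align*}
If $P_2\not\equiv P_2'\pmod k$, then part~(1) with $\delta=2^i/M$, $i\ge0$, shows that the sum over $P_1$ is $O((\log q)^2)$. The congruent pairs contribute $\ll ML(N^{-1}+k^{-1}\log q)\ll L\log q$. Thus $E\ll(\log q)^2$. The weights $1/(P_1P_2)$ have sum $O(L)$, and $(\log q)^{1/r}\ll1$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Reduction to a trigonometric polynomial}
We may assume that $0\le\beta<1$. Let
\[
G(\theta)=1_{[0,\beta)}(\{\theta\})-1_{[0,\beta)}(\{-\theta\}).
\]
Put $a_m=k^{-1}\cot(\pi m/k)$ if $0<m<k/2$ and $(m,k)=1$, and $a_m=0$ otherwise. Then $0\le a_m\le1/m$. The substitution $m\equiv bna\pmod k$ gives
\[
K^*_\beta(bn,k)=kV(\overline{bn}/k),\qquad V(\theta)=\sum_{m\ge1}a_mG(m\theta).
\]
Let $G_H$ be the Fej\'er mean of $G$ of degree $H$. It satisfies $|G_H|\le1$, $\widehat{G_H}(0)=0$, $|\widehat{G_H}(h)|\le1/|h|$, and
\[
|G(\theta)-G_H(\theta)|\ll\sum_{\theta_0\in\{0,\pm\beta\}}(1+H\|\theta-\theta_0\|)^{-1}.
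\]
Put $W(\theta)=\sum_{m\le H}a_mG_H(m\theta)$. Its degree is at most $H^2\le y^{1/50}$.

\begin{lem}\label{lem:W}
For all integers $u,s\ge1$,
\begin{equation}\label{eq:W}
\|W\|_\infty\ll L,\qquad\|\Pi_uW\|_\infty\ll L^2\tau(u)/u,\qquad\|W\|_s\ll s.
\end{equation}
Moreover, if $(c,k)=1$, then $\sum_PP^{-1}|(V-W)(c\bar P/k)|\ll1/\log q$.
\end{lem}
\begin{proof}
The first bound is clear, and the second follows from $|\widehat W(l)|\le\tau(|l|)/|l|$. Let $W_i$ be the part of $W$ with $2^i\le m<2^{i+1}$. Then $|W_i|\le1$ and $\|W_i\|_2^2\ll\sum_{l\ge2^i}\tau(l)^2/l^2\ll2^{-i/2}$. So $\|W_i\|_s\ll2^{-i/(2s)}$ for $s\ge2$, and summing over $i$ gives the third bound.

For the last assertion, first replace $G$ by $G_H$ in $V$. By Lemma~\ref{lem:primes}(2), with $mc$ in place of $c$, this costs $O((\log q)^{-4})$. It remains to remove the terms $m>H$. Let $M\ge H$, $0<|h|\le H$ and $\theta_P=hc\bar P/k$. For suitable $\varepsilon_P$ of modulus $1$, Cauchy's inequality, \eqref{eq:fejer} and Lemma~\ref{lem:primes}(2) give
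\[
\Bigl(\sum_P\frac1P\Bigl|\sum_{M<m\le2M}a_m\e(m\theta_P)\Bigr|\Bigr)^2
\ll\frac1M\sum_{|m|\le2M}\Bigl|\sum_P\frac{\varepsilon_P}P\e(m\theta_P)\Bigr|^2\ll\frac L{(\log q)^5}.
\]
Take square roots, and sum over dyadic $M$ and over $h$ with weight $1/|h|$. The result is $O(L^{3/2}(\log q)^{-3/2})$.
\end{proof}

Write $n=Pn'$ with $P=P^+(n)$, and note that $\sum_{P^+(n')\le q^3}1/n'\ll\log q$. By Lemma~\ref{lem:W}, replacing $V$ by $W$ changes the sum in Proposition~\ref{prop:main} by $O(k)$. So we must prove that
\begin{equation}\label{eq:goal}
\sum_{\substack{(n,k)=1\\ y<P^+(n)\le q^3}}\frac{f(n)}nW(\overline{bn}/k)\ll L^3(\log L)^2 .
\end{equation}

\subsection{Prime factors of intermediate size}
Let $y\le N\le q^3$ and $Z=N^{1/(Cr)}$, where the absolute constant $C\ge1$ is fixed in the next proof. Let $\mathscr P$ be the set of primes in $(L^3,Z]$ that do not divide $k$. Let $\mathscr D$ be the set of squarefree products of primes from $\mathscr P$, including $1$. Define
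\[
\Sigma_N(F,c)=\sum_{P_1>N}\ \sum_{N<P_2\le N^2}\frac1{P_1P_2}\Bigl|\sum_{d\in\mathscr D}\frac{f(d)}dF(c\overline{dP_1P_2}/k)\Bigr| .
\]
The next lemma shows that the sum over $d$ costs only a bounded factor.

\begin{lem}\label{lem:core}
Let $(c,k)=1$. Let $F$ be a trigonometric polynomial of degree at most $N^{1/20}$ with $\|\Pi_uF\|_\infty\ll L^2\tau(u)/u$ for all $u\in\mathscr D$. Then
\[
\Sigma_N(F,c)\ll L(\|F\|_{2r}+1).
\]
\end{lem}
\begin{proof}
If $\mathscr P$ is empty, this is Lemma~\ref{lem:primes}(3). Otherwise put
\[
\rho_p=\max\Bigl\{\frac1p,\ \frac1r\Bigl(\frac{\log p}{\log Z}\Bigr)^{1/2}\Bigr\}\quad(p\in\mathscr P),
\qquad\rho_d=\prod_{p\mid d}\rho_p .
\]
Since $\sum_{p\le Z}(\log p)^{1/2}/p\ll(\log Z)^{1/2}$, we have
\begin{equation}\label{eq:rho}
\sum_{p\in\mathscr P}\frac{r\rho_p}p\ll1,\qquad\sum_{p\in\mathscr P}\frac{\log p}{p\rho_p}\ll r\log Z .
\end{equation}
Choose $D\in\mathscr D$ at random, including each $p\in\mathscr P$ independently with probability $1/(p\rho_p)$. Let
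\[
\Phi_D(\theta)=\sum_{d\mid D}f(d)\rho_dF(\theta D/d).
\]
A given $d\in\mathscr D$ divides $D$ with probability $1/(d\rho_d)$. The sum over $d$ in $\Sigma_N(F,c)$ is therefore the expectation of $\Phi_D(c\overline{DP_1P_2}/k)$, and
\begin{equation}\label{eq:expect}
\Sigma_N(F,c)\le\EE\sum_{P_1,P_2}\frac{|\Phi_D(c\overline{DP_1P_2}/k)|}{P_1P_2}.
\end{equation}

We first discard large $D$. Trivially $|\Phi_D|\ll L^2\prod_{p\mid D}(1+\rho_p)$. With $\nu=1/\log Z$, the second estimate in~\eqref{eq:rho} and $\sum_{p\in\mathscr P}1/p\ll r$ give
\[
\EE\,D^\nu\prod_{p\mid D}(1+\rho_p)=\prod_{p\in\mathscr P}\Bigl(1+\frac{p^\nu-1}{p\rho_p}+\frac{p^\nu}p\Bigr)\le e^{C_1r},
\]
where $C_1$ is absolute and independent of $C$. Take $C=20(C_1+1)$. Then $D>N^{1/20}$ implies $D^\nu>e^{(C_1+1)r}$. Such $D$ contribute $O(L^3e^{-r})=O(1)$ to~\eqref{eq:expect}.

For $D\le N^{1/20}$ the degree of $\Phi_D$ is at most $N^{1/10}$. Lemma~\ref{lem:primes}(3), with $c\bar D$ in place of $c$, now gives
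\[
\Sigma_N(F,c)\ll1+L\,\EE\|\Phi_D\|_{2r}.
\]
The polynomial $\Phi_D$ arises from $F$ by applying the operators $F\mapsto F(p\,\cdot)+f(p)\rho_pF$ for all $p\mid D$. The operator belonging to $p$ commutes with $\Pi_{p'}$ for each prime $p'\ne p$. By Lemma~\ref{lem:rio} and induction on the number of prime factors of $D$,
\[
\|\Phi_D\|_{2r}\le\sum_{u\mid D}\rho_u\|\Pi_uF\|_{2r}\prod_{p\mid D/u}(1+4r\rho_p^2).
\]
Taking expectations and using the first estimate in~\eqref{eq:rho}, we get
\[
\EE\|\Phi_D\|_{2r}\le\prod_{p\in\mathscr P}\Bigl(1+\frac{4r\rho_p}p\Bigr)\sum_{u\in\mathscr D}\frac{\|\Pi_uF\|_{2r}}u
\ll\|F\|_{2r}+L^2\sum_{u>L^3}\frac{\tau(u)}{u^2}.
\]
The last term is $O(1)$.
\end{proof}

\subsection{Completion of the proof}
We divide the integers $n$ in~\eqref{eq:goal} into three cases. Prime factors are counted with multiplicity, and all variables are coprime to $k$.

\subsection*{Case 1}
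Suppose that $n$ has exactly one prime factor greater than $y$. The sum of $1/n$ over these $n$ is $\ll L\log y\ll L^2$. As $W\ll L$, they contribute $O(L^3)$.

\medskip
In the remaining cases the two largest prime factors $P_1\ge P_2$ of $n$ exceed $y$. Then $N<P_2\le N^2$ for one of the $O(L)$ numbers $N=y^{2^i}<q^3$, $i\ge0$. Fix $N$, and hence $Z$ and $\mathscr D$. There is a unique factorisation
\[
n=P_1P_2\,d\,n_0n_1
\]
with the following properties: $d\in\mathscr D$; the number $n_0$ is an integer with no prime factor above $L^3$, times a square composed of primes from $\mathscr P$; and all prime factors of $n_1$ lie in $(\max\{L^3,Z\},P_2]$. Summing over all possible values,
\begin{equation}\label{eq:weights}
\sum\frac1{n_0}\ll\log L,\qquad\sum\frac1{n_1}\ll\frac{\log N}{\log\max\{L^3,Z\}}\ll L.
\end{equation}
The variable $d$ ranges freely over $\mathscr D$. Once absolute values are placed around the sum over $d$, the conditions $P^+(n_1)\le P_2\le P_1$ can be dropped. By Lemma~\ref{lem:core} and~\eqref{eq:W}, given $n_0$ and $n_1$ therefore contribute at most
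\begin{equation}\label{eq:basic}
\frac{\Sigma_N(W,\overline{bn_0n_1})}{n_0n_1}\ll\frac{L^2}{n_0n_1}.
\end{equation}

\subsection*{Case 2}
Suppose that $Z<y$, or that $n_1$ has no prime factor up to $N^{1/50}$. The first condition holds for only $O(\log L)$ values of $N$. By~\eqref{eq:weights} and~\eqref{eq:basic}, these contribute $O(L^3(\log L)^2)$ in total. Under the second condition $\sum1/n_1\ll1$, so all $N$ together contribute $O(L^3\log L)$.

\subsection*{Case 3}
Suppose that $Z\ge y$ and that the least prime factor $p$ of $n_1$ is at most $N^{1/50}$. Write $n_1=pn_2$. There is a $j\in\{1,2,4,\dots\}$ with
\begin{equation}\label{eq:j}
N^{1/(100j)}<p\le N^{1/(50j)},
\end{equation}
and $j\ll r$ because $p>Z$. For given $j$, the prime factors of $n_2$ lie in $(N^{1/(100j)},N^2]$, so $\sum1/n_2\ll j$. We shall recover this factor $j$ from the sum over $p$.

Fix $j$, $n_0$ and $n_2$. Let $\mathscr R$ be the set of primes $p>Z$, $p\nmid k$, that satisfy~\eqref{eq:j} and exceed no prime factor of $n_2$. This set does not depend on $P_1$, $P_2$ or $d$. We may assume that it is non-empty, and we put $\lambda=\sum_{p\in\mathscr R}1/p\ll1$. Choose $p_1,\dots,p_j\in\mathscr R$ independently, each equal to $p$ with probability $1/(\lambda p)$. Let
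\[
D_0=p_1\cdots p_j\le N^{1/50},\qquad F(\theta)=\frac1j\sum_{i\le j}f(p_i)W(\theta D_0/p_i).
\]
For every $c$ we have $\sum_{p\in\mathscr R}p^{-1}f(p)W(c\bar p/k)=\lambda\,\EE F(c\overline{D_0}/k)$. The contribution of $j$, $n_0$ and $n_2$ is therefore at most
\begin{equation}\label{eq:case3}
\frac\lambda{n_0n_2}\,\EE\,\Sigma_N(F,\overline{bn_0n_2D_0}).
\end{equation}
Two of the $p_i$ coincide with probability at most $j^2/(\lambda y)$. Trivially $\Sigma_N(F,c)\ll L^2\log q$, so this event contributes $O(1/(n_0n_2))$.

Now suppose that the $p_i$ are distinct. They do not lie in $\mathscr P$, and $\deg F\le N^{1/25}$. So by~\eqref{eq:W}, $F$ satisfies the hypotheses of Lemma~\ref{lem:core}. If $\sum_il_iD_0/p_i=0$ with integers $|l_i|\le2rH^2<y$, then $p_i\mid l_i$, and so every $l_i$ vanishes. Comparing constant terms, we see that
\[
\|F\|_{2r}^{2r}=\int_{[0,1]^j}\Bigl|\frac1j\sum_{i\le j}f(p_i)W(\theta_i)\Bigr|^{2r}d\theta_1\cdots d\theta_j .
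\]
The bound $\|W\|_s\ll s$ gives $\int_0^1e^{c_1|W(\theta)|}\,d\theta\le2$ for an absolute constant $c_1>0$. Since $x^{2r}\le(2r)!\,e^x$ for $x\ge0$, it follows that
\[
\|F\|_{2r}^{2r}\le(c_1j)^{-2r}(2r)!\,2^j .
\]
Thus $\|F\|_{2r}\ll r/j$, and Lemma~\ref{lem:core} bounds~\eqref{eq:case3} by $O(L^2/(jn_0n_2))$. Summing over $n_0$ and $n_2$ gives $O(L^2\log L)$. There are $O(\log L)$ values of $j$ and $O(L)$ values of $N$, so Case~3 contributes $O(L^3(\log L)^2)$.

This proves~\eqref{eq:goal}, and with it Proposition~\ref{prop:main}.\qed

\section{Remarks and some heuristics}\label{sec:remarks}

Theorems~\ref{thm:single} and~\ref{thm:omega} place the best exponent of $\log\log q$ between $2$ and $3$. In the proof of Theorem~\ref{thm:single}, the integers $n$ without large prime factors produce an error $O(q(\log\log q)^2)$, which matches the lower bound. If the inverses of the larger primes behave randomly, then the other $n$ should contribute less. We therefore expect the true exponent to be $2$, but we have not proved this.

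Our argument falls short for integers $n$ that consist of one or two large primes and a small cofactor. Lemma~\ref{lem:primes} limits the concentration of $\bar P/k$ and $\overline{P_1P_2}/k$ only up to a power of $\log q$. It does not exclude that many of these points lie where $|W|$ has order $\log\log q$.

The exponent $1/2$ in Theorem~\ref{thm:farey} comes only from Lemma~\ref{lem:weil}, where Weil's bound is applied to each modulus separately. We do not claim that it is optimal.

\end{document}
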